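\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Geodesic confinement of matter and light to curved branes under the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when gravity alone can hold both massive particles and photons near a curved brane. The known oscillatory confinement in five-dimensional warped products fails for light, and on vacuum or accelerating branes it violates the null energy condition (NEC). We show that every static spacetime of bounded geometry is a totally geodesic hypersurface of a geodesically complete five-dimensional bulk obeying the NEC, in which every causal geodesic other than a purely transverse light ray oscillates about the brane. The motion is found exactly. For spatially closed branes we prove a converse: a complete stationary bulk of this kind exists only if the brane is static, and its form near the brane is then fixed up to one function. Rotating branes can be accommodated in six dimensions. Finally, we show that a nonsingular Friedmann universe can confine light if and only if its scale factor is bounded above.
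\end{abstract}

\maketitle

\section{Introduction}

Theories with a noncompact extra dimension must explain why particles stay close to the four-dimensional world. The most economical explanation would be that they follow geodesics of the bulk and are held in place by its curvature. This does not happen in the Randall--Sundrum geometry, which expels massive particles \cite{Muck}, nor in its smooth versions \cite{Souza}.

Dahia, Romero, da Silva and Tavakol \cite{DRST} found that it does happen in a warped product whose warping function has a nondegenerate minimum: massive particles then oscillate about the brane. They later extended this to higher codimension \cite{DRST2}. Seahra \cite{Seahra} gave the condition for a linear restoring force near a general totally geodesic hypersurface, and particular time-dependent bulks were examined in \cite{Guha,Ghosh}.

The warped mechanism has two drawbacks. Photons can travel along the brane, but they do not return to it when perturbed. Moreover, on most branes of interest the minimum requires matter that violates the null energy condition (NEC). An earlier model of Visser \cite{Visser} has neither drawback, but its brane is flat, and its solution relies on translation invariance along the brane.

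Here we ask which \emph{curved} spacetimes can confine both matter and light inside a nonsingular bulk obeying the NEC. We show that all static spacetimes of bounded geometry can do so in five dimensions (Theorem 1). For closed branes in stationary five-dimensional bulks, staticity is also necessary, and we determine the bulk near the brane (Theorem 2). Six dimensions suffice for every brane of bounded geometry with a positive definite Killing tensor, which includes rotating ones (Theorem 3). Unbounded redshift, on the other hand, prevents the confinement of light in any dimension (Proposition 1). The positive results are exact bounds on the nonlinear motion, valid for all time.

Several ingredients are borrowed. Our five-dimensional metric reduces to Visser's when the brane is flat. It is asymmetrically warped in the sense of \cite{Csaki}, and it has the form familiar from static near-horizon geometries \cite{KLR}. The converse rests on Galloway's null splitting theorem \cite{Galloway}, which was applied to static spacetimes in \cite{GSW}; a Riemannian relative is \cite{Wylie}. The six-dimensional metric deforms the anti-de Sitter bubble \cite{Bubble}, using the classical St\"ackel idea of building separable metrics from Killing tensors. That bubbles bind massive particles goes back to \cite{Brill}.

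Section II describes the obstructions to confinement. Section III treats five-dimensional bulks and Section IV six-dimensional ones. Section V contains our conclusions.

Throughout, metrics are smooth with signature $(-+\cdots+)$, and manifolds are connected. A dot denotes the derivative along a geodesic with respect to an affine parameter $\lambda$. The NEC is the inequality $\Ric(k,k)\ge0$ for all null vectors $k$.

\section{Warped product spaces and obstructions to confinement}

Let the brane $\Sigma$ be a timelike, totally geodesic submanifold of the bulk, with induced metric $h$ and a unit timelike field $T$ of reference observers. Let $\Gamma$ be a causal geodesic in $\Sigma$, with energy $\omega=-h(T,\dot\Gamma)>0$. A Jacobi field $J$ along $\Gamma$ whose initial data are normal to $\Sigma$ stays normal. Then $|J|$ is the displacement of a neighbouring particle from the brane, and $|\dot J|/\omega$ is its transverse speed. We say that $\Gamma$ is \emph{confined to first order} if both quantities are bounded along $\Gamma$ for every normal Jacobi field.

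Consider first the metric of \cite{DRST},
\[
g=e^{2f(l)}h+dl^2,\qquad f(0)=f'(0)=0 .
\]
Massive particles oscillate about $l=0$ when $f''(0)>0$. For photons $e^{f}\dot l$ is constant, so a photon that crosses the brane never turns back. Also, if $u$ is a unit timelike vector of the brane and $n=\partial_l$, then at $l=0$
\[
\Ric(u+n,u+n)=\Ric_h(u,u)-3f''(0).
\]
Thus $f''(0)>0$ violates the NEC whenever the brane has a vacuum region or a phase of accelerated expansion.

There is also an obstruction that holds in every bulk. Let $\Gamma$ be null and let $n$ be a unit normal at $\Gamma(0)$. Take the Jacobi fields with initial data $(J_1,\dot J_1)=(n,0)$ and $(J_2,\dot J_2)=(0,\omega(0)n)$. Their Wronskian $g(J_1,\dot J_2)-g(\dot J_1,J_2)$ is constant and equal to $\omega(0)$. Hence
\begin{equation}
|J_1|\frac{|\dot J_2|}{\omega}+|J_2|\frac{|\dot J_1|}{\omega}\ \ge\ \frac{\omega(0)}{\omega(\lambda)} .
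\end{equation}
The right-hand side is the redshift factor, so we obtain the following.

\begin{proposition}
In any bulk, of any dimension, a light ray that is confined to first order has bounded redshift: $\inf\omega>0$.
\end{proposition}

\section{Motion in the fifth dimension about a static brane}

Let the brane be $\R\times S$ with the static metric
\begin{equation}
h=-\alpha(x)^2dt^2+\gamma , \label{static}
\end{equation}
where $\gamma$ is a Riemannian metric on $S$, and let $T=\alpha^{-1}\partial_t$. We say that $h$ has \emph{bounded geometry} if $\gamma$ is complete and $\alpha$, $1/\alpha$, $\nabla\alpha$, $\nabla^2\alpha$ and $\Ric_\gamma$ are bounded. This holds whenever $S$ is closed, and for regular asymptotically flat static stars.

We give the fifth dimension the same factor $\alpha^2$ as time, and consider
\begin{equation}
g=\gamma+\alpha(x)^2\left[-N(y)^2dt^2+dy^2\right],\qquad N(0)=1,\quad N'(0)=0. \label{five}
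\end{equation}
The hypersurface $\Sigma=\{y=0\}$ is totally geodesic and has induced metric $h$.

\subsection{The 5D motion of massive particles and photons}

Let $E=-p_t$, and let $p$ be the momentum along $S$. The geodesic Hamiltonian $H$ satisfies
\[
2H=|p|_\gamma^2+\alpha^{-2}\left(p_y^2-E^2/N^2\right)=-m^2 .
\]
It depends on $(y,p_y)$ only through $E_0^2=E^2/N^2-p_y^2$, which is therefore conserved. It follows that
\begin{equation}
|p|_\gamma^2+m^2=E_0^2/\alpha^2 . \label{shell}
\end{equation}
The path in $S$ is thus exactly that of a geodesic of $h$ with mass $m$ and Killing energy $E_0$.

The remaining equations are
\[
\dot t=\frac{E}{\alpha^2N^2},\qquad \dot y=\frac{p_y}{\alpha^2},\qquad \dot p_y=-\frac{E^2N'}{\alpha^2N^3}.
\]
For a future-directed causal geodesic $E>0$, and we may put $q=p_y/E$ and use $t$ as the parameter. This gives the planar system
\begin{equation}
\frac{dy}{dt}=N^2q,\qquad \frac{dq}{dt}=-\frac{N'}{N}. \label{planar}
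\end{equation}
Neither the mass nor the geometry of the brane appears in it. The transverse speed measured by static observers is $v=Nq$, and
\begin{equation}
1-v^2=N^2E_0^2/E^2 . \label{snell}
\end{equation}
If $N''(0)>0$, the origin of (\ref{planar}) is a centre, for photons and massive particles alike. The normal Jacobi fields have signed length $\alpha y$, where $d^2y/dt^2=-N''(0)y$. Since $\dot t=\omega/\alpha$ and $|dx/dt|_\gamma\le\alpha$ on $\Sigma$, bounded geometry then gives confinement to first order. If $N''(0)\le0$ there are unbounded Jacobi fields.

Now choose $N=\cosh\kappa y$ with $\kappa>0$. The system (\ref{planar}) becomes linear in the variables $\tanh\kappa y$ and $q$:
\[
\frac{d}{dt}\tanh\kappa y=\kappa q,\qquad \frac{dq}{dt}=-\kappa\tanh\kappa y .
\]
Its general solution is
\begin{equation}
\tanh\kappa y=v_0\sin\kappa(t-t_0),\qquad v_0^2=1-E_0^2/E^2 . \label{exact}
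\end{equation}
By (\ref{shell}), $v_0<1$ unless $m=0$ and $p=0$, that is, unless the geodesic is a light ray moving purely in the fifth direction. When $v_0<1$, the coordinate $y$ is bounded, so $\dot t$ is bounded below and the oscillation never ends. By (\ref{snell}), $|v|\le v_0$.

\subsection{The energy condition and completeness}

The metric (\ref{five}) is a warped product with base $(S,\gamma)$ and a two-dimensional fibre of curvature $-N''/N$. Write a null vector as $k=X+V$, with $X$ tangent to $S$ and $V$ tangent to the fibre, so that $g(V,V)=-|X|^2$. The Ricci formulae for warped products (\cite{ONeill}, Corollary 7.43) give
\[
\Ric(k,k)=\Ric_\gamma(X,X)-\frac{2}{\alpha}\nabla^2\alpha(X,X)+\frac{|X|^2}{\alpha^2}\left(\frac{N''}{N}+\alpha\Delta\alpha+|\nabla\alpha|^2\right).
\]
Hence the NEC holds if and only if $N''/N\ge c_h$ for all $y$, where
\begin{equation}
c_h=\sup_{|e|_\gamma=1}\left[2\alpha\nabla^2\alpha(e,e)-\alpha^2\Ric_\gamma(e,e)-\alpha\Delta\alpha-|\nabla\alpha|^2\right]. \label{ch}
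\end{equation}
This number is finite for bounded geometry. For $N=\cosh\kappa y$ the condition reads $\kappa^2\ge c_h$.

To prove completeness, note that (\ref{shell}) holds for every geodesic, with constants $m^2$ and $E_0^2$ of either sign. The speed in $S$ is therefore bounded. The motion in $(t,y)$ is a geodesic of the universal cover of AdS$_2$, which is complete, with affine parameter $\int\alpha^{-2}d\lambda$. This parameter is finite when $\lambda$ is finite, so every geodesic extends indefinitely. We have proved the following.

\begin{theorem}
Let $h$ be any static metric of bounded geometry. Let $g$ be the metric (\ref{five}) with $N=\cosh\kappa y$, where $\kappa>0$ and $\kappa^2\ge c_h$. Then $g$ is geodesically complete and obeys the NEC everywhere. Every causal geodesic other than a purely transverse light ray oscillates about the brane according to (\ref{exact}), with period $2\pi/\kappa$ in $t$. If $v_0$ is its transverse speed on the brane, then for all time
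\[
|y|\le\kappa^{-1}\,\mathrm{artanh}\,v_0,\qquad |v|\le v_0 .
\]
\end{theorem}

The amplitude does not depend on the mass or the energy, and it can be made as small as desired by increasing $\kappa$.

The Einstein tensor $G$ of this bulk is bounded and diagonalizable in the static frame. In the matter tensor $G+\Lambda g$, a negative $\Lambda$ raises the density and lowers each pressure by the same amount. The dominant energy condition therefore holds as well when $\Lambda$ is sufficiently negative.

\subsection{Uniqueness of the five-dimensional bulk}

We now drop the ansatz (\ref{five}). Let $S$ be a closed three-manifold. We call a metric on $\R\times S\times\R^d$ an \emph{admissible bulk} if:
\begin{itemize}
\item[(a)] $\xi=\partial_t$ is a timelike Killing field and the slices $t=$ const are spacelike;
\item[(b)] it is null geodesically complete and obeys the NEC;
\item[(c)] $\Sigma=\R\times S\times\{0\}$ is totally geodesic.
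\end{itemize}
Let $d=1$, and let $l$ be the last coordinate. We use Theorem 4.1 of \cite{Galloway}: \emph{in a null geodesically complete spacetime obeying the NEC, every inextendible achronal null geodesic lies in a smooth, closed, achronal, totally geodesic null hypersurface.} Here ``closed'' means closed as a subset.

\emph{Step 1. An achronal null geodesic crosses the brane.} Write $g=-e^{2\phi}(dt+b)^2+\bar g$. A curve is future causal exactly when $\dot t\ge\mathcal F(\dot x)$, where $x\in S\times\R$ and $\mathcal F(X)=e^{-\phi}|X|_{\bar g}-b(X)$ is the Fermat norm. This norm is positive by (a). If $d_{\mathcal F}$ is the associated distance, then $(t,x)\ll(t',x')$ if and only if $t'-t>d_{\mathcal F}(x,x')$.

For each integer $j\ge1$ there is an $\mathcal F$-shortest curve from $\{l=-j\}$ to $\{l=j\}$, because every competitor contains a subarc crossing the compact slab $|l|\le j$. Its lift with $\dot t=\mathcal F(\dot x)$ is causal and achronal, so it is a null geodesic segment. Translate it so that it last meets $\Sigma$ at $t=0$, and normalize its tangent there by $\dot t=1$.

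A subsequence of these tangents converges to a null vector with $\dot l\ge0$. The complete geodesic $\eta$ with this tangent is a locally uniform limit of the segments, since their endpoints leave every compact set. As the relation $\ll$ is open, $\eta$ is achronal.

\emph{Step 2. Two null foliations.} Let $\mathcal N$ be the hypersurface through $\eta$ given by Galloway's theorem. It is achronal and transverse to $\xi$, so it is the graph of a smooth function $\tau$ over an open subset of $S\times\R$. Achronality gives $\tau(x')-\tau(x)\le d_{\mathcal F}(x,x')$, so $\tau$ has a limit at each boundary point of its domain. Since $\mathcal N$ is closed, the domain is all of $S\times\R$.

Put $u_+=t-\tau$ and $k_+=-\nabla u_+$. The level sets of $u_+$ are totally geodesic null hypersurfaces, and $k_+$ is their future-directed, affinely parametrized generator.

The field $k_+$ is nowhere tangent to $\Sigma$. Otherwise, by (c), a complete generator would stay in a compact set $\Sigma\cap\{u_+=\text{const}\}$, on which $k_+(t)$ has a positive lower bound, and this is impossible. Hence $k_+(l)$ has a fixed sign on $\Sigma$, which is positive by Step 1. Reversing $l$ gives in the same way $u_-$ and $k_-$, with $k_-(l)<0$ on $\Sigma$.

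The level sets of $u_\pm$ therefore cut $\Sigma$ in compact, spacelike, totally geodesic slices. At a maximum of $u_+-u_-$ on $\Sigma$, a slice of one family is tangent to a slice of the other, so the two coincide. After adding a constant we thus have $u_+=u_-$ on $\Sigma$. There
\begin{equation}
k_\pm=\alpha^{-1}(e_0\pm n), \label{kpm}
\end{equation}
where $\alpha$ and $e_0$ are the lapse and unit normal of the slices in $\Sigma$, and $n$ is the unit normal of $\Sigma$.

Let $\zeta=(u_--u_+)/2$. A neighbourhood $|\zeta|<\delta$ of $\Sigma$ is foliated by compact, spacelike, totally geodesic \emph{leaves} on which $u_+$ and $u_-$ are both constant. We work in this neighbourhood.

\emph{Step 3. The consequence of the NEC.} For $X\perp k_\pm$ we have $\nabla_Xk_\pm=\varpi_\pm(X)k_\pm$. This defines a one-form $\varpi_\pm$ on each null hypersurface, with $\varpi_\pm(k_\pm)=0$. For $X,Y\perp k_\pm$ it follows that $R(Y,X)k_\pm=d\varpi_\pm(Y,X)k_\pm$. Take the trace over $Y$. The direction transverse to the hypersurface contributes nothing, because $g(R(Y,X)k_\pm,k_\pm)=0$ for every $Y$. We obtain
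\[
\Ric(X,k_\pm)=d\varpi_\pm(k_\pm,X).
\]
In particular $\Ric(k_\pm,k_\pm)=0$. By the NEC, $k_\pm$ then minimizes $\Ric$ on the null cone, so $\Ric(X,k_\pm)=0$ for all $X\perp k_\pm$.

Define $w=-1/g(k_+,k_-)>0$ and $V_\pm=wk_\pm$. By Cartan's formula, the last conclusion becomes
\begin{equation}
\mathcal L_{V_\pm}\varpi_\pm=0 . \label{drag}
\end{equation}

\emph{Step 4. The twist vanishes.} We have $V_\pm(u_\pm)=0$ and $V_\pm(u_\mp)=1$, so the flows of $V_\pm$ map leaves to leaves. They do so isometrically, because the leaves are totally geodesic and $V_\pm$ are normal to them. Consequently $Z=[V_-,V_+]$ and $[V_\pm,Z]$ are tangent to the leaves and are Killing fields on each leaf.

For $e$ tangent to a leaf, the symmetry of $\nabla k_\pm$ gives
\[
g(Z,e)=w^2\left[g(\nabla_ek_+,k_-)-g(\nabla_ek_-,k_+)\right]=-w(\varpi_+-\varpi_-)(e).
\]
Differentiating $g(k_+,k_-)=-1/w$ gives $(\varpi_++\varpi_-)(e)=-e(\ln w)$. Thus on the leaves
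\[
2\varpi_\pm=-d\ln w\mp Z^\flat/w .
\]
With $\psi_\pm=V_\pm(\ln w)$, equation (\ref{drag}) now reads
\begin{equation}
w\,d\psi_\pm\pm\left([V_\pm,Z]-\psi_\pm Z\right)^\flat=0 . \label{psi}
\end{equation}
Killing fields have zero divergence, so the divergence of (\ref{psi}) on a leaf is
\[
\mathrm{div}(w\nabla\psi_\pm)\mp Z(\psi_\pm)=0 .
\]
The leaf is closed, and the strong maximum principle shows that $\psi_\pm$ is constant on it. Equation (\ref{psi}) then reduces to $[V_+,Z]=\psi_+Z$, a linear ordinary differential equation for $Z$ along the flow of $V_+$.

On $\Sigma$, both $e_0$ and $n$ are parallel along the slices. By (\ref{kpm}) we have $\varpi_+=\varpi_-$ on these slices, so $Z=0$ on $\Sigma$. Hence $Z=0$ throughout the neighbourhood.

\emph{Step 5. The metric.} Since $V_+$ and $V_-$ commute, there are coordinates in which $V_\pm=\partial/\partial u_\mp$ and
\[
g=-2w\,du_+du_-+\gamma(x).
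\]
The functions $\psi_\pm$ do not depend on $x$, so $2w=\alpha(x)^2N(u_+,u_-)^2$.

The field $\xi-V_+-V_-$ is tangent to the leaves, and $\xi(w)=0$. Evaluating at a maximum of $w$ on each leaf gives $\psi_++\psi_-=0$. Thus $N$ depends only on $\zeta$, and we may normalize $N=1$ on $\Sigma$. Taking $(u_++u_-)/2$ as the new time and setting $dy=N\,d\zeta$ gives (\ref{five}), where $N'(0)=0$ by (c). Together with the preceding subsections, this proves:

\begin{theorem}
A spatially closed spacetime is the brane of an admissible five-dimensional bulk if and only if it is static, that is, of the form (\ref{static}). Near the brane every such bulk has the form (\ref{five}), with $N''/N\ge c_h$. It confines matter and light to first order if and only if $N''(0)>0$, and in that case all small transverse oscillations are periodic.
\end{theorem}

In particular, when $c_h>0$, \emph{every} admissible five-dimensional bulk confines both matter and light.

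\section{Motion about rotating and time-dependent branes in six dimensions}

Let $(M,h)$ be a spacetime with a positive definite contravariant Killing tensor $K$. Thus $Q=K(p,p)$ is conserved along the geodesics of $h$. We measure tensors in the norm $\|\cdot\|$ of the Riemannian metric $K^{-1}$. Here \emph{bounded geometry} means that $K^{-1}$ is complete, and that $h$, $h^{-1}$, the curvature of $h$, $\nabla K$ and $\nabla^2K$ are bounded. We take $T$ to be the unit timelike eigenvector of $K$. Then $Q$ and $\omega^2$ are uniformly comparable for causal momenta.

On $\R^2$ take the metric
\[
\sigma=\frac{d\rho^2}{U}+U\,d\theta^2,\qquad U=\rho^2+1-\frac{2}{\rho^3},\qquad\rho\ge1 .
\]
Since $U(1)=0$ and $U'(1)=8$, it is smooth and complete when $\theta$ has period $\pi/2$, and $\rho=1$ is the origin. On $M\times\R^2$ define
\begin{equation}
g=\rho^2h_s+\kappa^{-2}\sigma,\qquad h_s^{-1}=h^{-1}+sK,\qquad s=\varepsilon(1-\rho^{-2}). \label{six}
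\end{equation}
For small $\varepsilon>0$ the metrics $h_s$ are Lorentzian, with uniformly bounded inverse and curvature. The brane $\Sigma=\{\rho=1\}$ has induced metric $h$. It is totally geodesic, being the fixed set of the rotations in $\theta$.

\subsection{The 6D motion of massive particles and photons}

Let $p$ be the momentum along $M$ and $p_\perp$ the momentum in the plane. Put $H_0=h^{-1}(p,p)$ and $P^2=\kappa^2\sigma^{-1}(p_\perp,p_\perp)$. Then
\[
2H=\rho^{-2}(H_0+sQ)+P^2=-m^2 .
\]
The functions $H_0$ and $Q$ Poisson-commute, because $K$ is a Killing tensor. Both are therefore conserved in the bulk. So is $I=-H_0-m^2$, which by the last equation equals
\begin{equation}
I=\rho^2P^2+m^2(\rho^2-1)+\varepsilon Q(1-\rho^{-2}). \label{I}
\end{equation}
For a causal geodesic all three terms are nonnegative. Hence for all $\lambda$
\begin{equation}
P^2\le I,\qquad m^2(\rho^2-1)\le I,\qquad 1-\rho^{-2}\le\frac{I}{m^2+\varepsilon Q}. \label{bounds}
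\end{equation}

If the particle crosses $\Sigma$, then $I$ is the value of $P^2$ at the crossing, so $I/Q$ is comparable to the squared transverse speed there. All massive particles are bound. So are all photons with $I<\varepsilon Q$, which form a cone of directions about the brane, as in an optical fibre.

Near $\Sigma$ we have $\rho-1=2\kappa^2r^2+O(r^4)$, where $r$ is the distance to the origin of the plane in the metric $\kappa^{-2}\sigma$. Expanding $H$ to second order in $r$ gives the normal Jacobi equation
\[
\ddot J=-4\kappa^2(m^2+\varepsilon Q)J .
\]
Its frequency is constant and $\omega$ is bounded below. Every causal geodesic of $\Sigma$ is therefore confined to first order.

Along any geodesic of $g$, causal or not, $P^2$ is bounded and the speed along $M$ is at most a constant times $\sqrt Q$. The velocity is thus bounded in the complete Riemannian metric $K^{-1}+\sigma$, so $g$ is geodesically complete.

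\subsection{The energy condition}

Let $A,B$ be indices on the plane, raised with $\sigma$, and let $D$ and $\Delta$ be the derivative and Laplacian of $\sigma$. Put $\tilde h=\rho^2h_s$ and $f=\ln\rho$. Define the endomorphisms
\[
\Pi_A=\tfrac12\tilde h^{-1}\partial_A\tilde h=(D_Af)\,\mathbf 1+(D_As)\,W,\qquad W=-\tfrac12Kh_s .
\]
For $X$ tangent to $M$ and $Y$ tangent to the plane, the Gauss, Codazzi and Riccati equations of the hypersurfaces $\rho=$ const give
\begin{align}
\Ric(X,X)&=\Ric_{h_s}(X,X)-\kappa^2\,\tilde h\big([D^A\Pi_A+(\tr\Pi^A)\Pi_A]X,X\big),\label{r1}\\
\Ric(Y,Y)&=\big[-\tfrac12U''\sigma_{AB}-D_A\tr\Pi_B-\tr(\Pi_A\Pi_B)\big]Y^AY^B,\label{r2}\\
\Ric(X,Y)&=Y(s)\,\big(\mathrm{div}_{h_s}W-d\,\tr W\big)(X).\label{r3}
\end{align}
In (\ref{r3}) the derivatives are taken along $M$ at fixed $s$.

Any function $\varphi(\rho)$ satisfies $\Delta\varphi+4Df\cdot D\varphi=\rho^{-4}(\rho^4U\varphi')'$. Applying this to $f$ and to $s$, the bracket in (\ref{r1}) becomes
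\begin{equation}
\big(5+3\rho^{-2}+\tr W\,Df\cdot Ds\big)\mathbf 1+\beta W+|Ds|^2\big(\partial_sW+(\tr W)W\big), \label{bracket}
\end{equation}
where
\[
\beta=2\varepsilon\rho^{-4}\left(3\rho^2+1+4\rho^{-3}\right)\ge6\varepsilon\rho^{-2}.
\]

Below, $C$ and the $O$-terms are independent of the point, of small $\varepsilon$, and of $\kappa$. From $U\le2\rho^2$ and $U'\le8\rho$ we get $|Df|\le C$ and $|Ds|+|D^2s|\le C\varepsilon\rho^{-2}$. Moreover $D^2\rho=\frac12U'\sigma$ and $\frac12U''+2U'/\rho=5$. Hence (\ref{r2}) gives
\begin{equation}
\Ric(Y,Y)=\big[-5+O(\varepsilon\rho^{-2})\big]\sigma(Y,Y). \label{r2b}
\end{equation}

Let $k=X+Y$ be null, normalized by $\rho\|X\|=1$. Put $\nu^2=\kappa^{-2}\sigma(Y,Y)=-\tilde h(X,X)$, so that $\nu\le C$. The contributions to $\kappa^{-2}\rho^2\Ric(k,k)$ are as follows.
\begin{itemize}
\item[(i)] The multiple of the identity in (\ref{bracket}), together with (\ref{r2b}), gives $(3+O(\varepsilon))\nu^2$, since the terms containing 5 cancel.
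\item[(ii)] The term $\beta W$ gives $\frac12\beta\rho^4\|h_sX\|^2\ge\varepsilon/C$.
\item[(iii)] The last term of (\ref{bracket}) gives $O(\varepsilon^2)$.
\item[(iv)] The mixed term (\ref{r3}) gives $O(\varepsilon/\kappa)$, and $\Ric_{h_s}$ gives $O(\kappa^{-2})$.
\end{itemize}
Altogether
\[
\kappa^{-2}\rho^2\,\Ric(k,k)\ge(3-C\varepsilon)\nu^2+\frac{\varepsilon}{C}-C\left(\varepsilon^2+\frac{\varepsilon}{\kappa}+\frac1{\kappa^2}\right).
\]
The right-hand side is positive if we first choose $\varepsilon$ small and then $\kappa$ large. This completes the proof of the following.

\begin{theorem}
Let $(M,h)$ have a positive definite Killing tensor and bounded geometry. For all sufficiently small $\varepsilon>0$, and all $\kappa$ sufficiently large depending on $\varepsilon$, the metric (\ref{six}) is geodesically complete and obeys the NEC strictly. It contains $(M,h)$ as a totally geodesic brane. All causal geodesics of the brane are confined to first order, and all causal geodesics of the bulk satisfy the exact bounds (\ref{bounds}).
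\end{theorem}

No energy condition is imposed on $h$ itself.

\subsection{Applications}

Case I. \emph{Stationary branes.} Let $\xi$ be a Killing field with $-h(\xi,\xi)$ between two positive constants. Then $K=h^{-1}+C\,\xi\otimes\xi$ is a positive definite Killing tensor for large $C$. Since $\nabla^2\xi$ is determined by $\xi$ and the curvature, Theorem 3 applies when $K^{-1}$ is complete and the curvature and $\nabla\xi$ are bounded. This covers regular asymptotically flat rotating stars without ergoregions.

The hypotheses are automatic for a stationary brane $\R\times S$ with closed spacelike slices. For small $\varepsilon$ the bulk (\ref{six}) is then admissible. Combining this with Theorem 2, we find that \emph{the least dimension of an admissible bulk confining matter and light to a closed stationary universe is five if the universe is static, and six otherwise.}

Case II. \emph{Friedmann branes.} Let $h=-dt^2+a(t)^2\gamma$ for $t\in\R$, with $\gamma$ complete and of constant curvature, and let $T=\partial_t$. Suppose the universe is nonsingular, in the sense that $a_-=\inf a>0$ and that $a'/a$ and $a''/a$ are bounded. The squared comoving momentum is conserved, so $K=2a_-^{-2}\gamma^{-1}-h^{-1}$ is a Killing tensor. In the comoving orthonormal frame its eigenvalues are $1$ and $2a^2/a_-^2-1$.

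If $a$ is bounded above, Theorem 3 applies. If it is not, the photon energy $\omega\propto1/a$ has infimum zero, and Proposition 1 applies. Thus \emph{some bulk confines light to first order if and only if $\sup a<\infty$. In that case a complete six-dimensional bulk obeying the NEC confines both light and matter.}

Case III. \emph{Massive particles on a general brane.} If we set $\varepsilon=0$, no Killing tensor is needed, and (\ref{six}) is a warped product of the kind studied in \cite{DRST2}. The bounds (\ref{bounds}) still confine every massive particle. Equations (\ref{r1})--(\ref{r3}) give exactly
\[
\Ric(k,k)=(\Ric_h-3\kappa^2h)(X,X).
\]
The NEC therefore holds whenever $\Ric_h(u,u)\ge-3\kappa^2$ for all unit timelike $u$. This includes the $\Lambda$CDM universe when $3\kappa^2\ge\Lambda$. Eternal expansion is thus an obstruction for light but not for matter.

\section{Conclusions}

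Oscillatory confinement by gravity alone need not violate the NEC, and it need not exclude light. When the speed of light along the brane directions increases away from the brane, both can be achieved for every static brane of bounded geometry in five dimensions, and for rotating ones in six. For closed stationary universes these dimensions are minimal among admissible bulks. For nonsingular Friedmann universes, boundedness of the scale factor is necessary and sufficient for confining light.

As in \cite{DRST}, our treatment is geometrical. The bulk matter is defined by Einstein's equations, and we have not derived it from a field theory. Nor have we studied the stability of the bulk metric or the localization of gravitons. The bulks single out a rest frame, although particles moving within the brane see only $h$.

Two mathematical questions remain open. Theorem 2 assumes a stationary bulk and closed spatial sections, and it would be of interest to remove these hypotheses. Also, for general time-dependent branes there is a gap between the necessary condition of bounded redshift and the sufficient condition of a positive definite Killing tensor.

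\end{document}
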